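\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{xpl}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{M}}

\title{Kodaira fibrations, symplectic forms\\
and the Milnor--Wood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
LeBrun \cite{lebrun} used Seiberg--Witten theory to show that two Kodaira
fibrations of one complex surface can induce, on the orientation-reversed
$4$--manifold, symplectic forms which are not related by deformation and
diffeomorphism. We give a short proof without gauge theory. The first Chern
classes of the two forms are told apart by evaluating them on a single fiber,
with the help of Hodge theory and the Milnor--Wood inequality. The argument
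also covers homotopy equivalences, and in place of LeBrun's divisibility
hypothesis it needs only that the two base curves have different genera.
\end{abstract}

Suppose that a closed oriented $4$--manifold carries two symplectic forms, both
inducing its orientation. Can one of them always be deformed, through
symplectic forms, into the pull-back of the other by a diffeomorphism? The
first counterexamples were found by McMullen and Taubes \cite{mct}, and
LeBrun \cite{lebrun} then obtained others by reversing the orientation of
complex surfaces with two Kodaira fibrations. (For examples of a different
kind, detected by the divisibility of $c_1$, see Smith \cite{smith}.) LeBrun's
proof invokes the classification of surfaces and the Seiberg--Witten invariants
of minimal surfaces of general type, in order to know that diffeomorphisms
preserve the canonical class up to sign. The aim of this note is to prove his
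theorem without that information. Each of the two Chern classes is a vertical
class subtracted from a horizontal one. On a fiber of its own fibration it has
absolute value $N$, where $-N$ is the Euler characteristic of that fiber. On the
same surface, however it is moved by a diffeomorphism, the other Chern class
will turn out to be, up to sign, a difference of two numbers in the interval
$(0,N]$.

As in \cite{lebrun}, we call a holomorphic submersion $f\colon M\to B$ of a
compact connected complex surface onto a curve a \emph{Kodaira fibration} if
$B$ and the fibers are connected of genus at least $2$. Cohomology will have
real coefficients, and intersection numbers and the signature $\tau(M)$ refer to
the complex orientation. Write $g$ for the genus of $B$, $F$ for the Poincar\'e
dual of a fiber, and $V=\ker df$ for the vertical line bundle, and put
\[
v=-c_1(V),\qquad h=-f^*c_1(B)=(2g-2)F .
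\]
As a smooth complex vector bundle, $TM\cong V\oplus f^*TB$, so that
$p_1(M)=v^2+h^2$. Together with the signature theorem, this gives
\begin{equation}\label{numbers}
h\cdot F=0,\qquad v\cdot F=|\chi(\text{fiber})|>0,\qquad v^2=3\tau(M).
\end{equation}
The class $v+\ell h$ has positive square for large $\ell$, and hence $M$ is
projective \cite[Chapter IV]{bpv}.

Choose a K\"ahler form $\psi$ on $M$ and a positive area form $\varphi$ on $B$.
Following Thurston \cite{thurston} and LeBrun \cite{lebrun}, set
\[
\omega=\varepsilon\psi-f^*\varphi,\qquad \varepsilon>0 .
\]
The line bundle $V$ and its K\"ahler-orthogonal complement $H\cong f^*TB$ are
also orthogonal for $\omega$. The form $\omega$ is positive on $V$ and, once
$\varepsilon$ is small, negative on $H$. It is then a symplectic form on the
orientation-reversed manifold $\Mbar$, compatible with the almost-complex
structure $V\oplus\overline{H}$. Consequently
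\begin{equation}\label{chern}
c_1(\Mbar,\omega)=h-v .
\end{equation}

We will use two classical facts about $h$ and $v$, one for upper bounds and one
for lower bounds. The first is the Milnor--Wood inequality \cite{milnor,wood},
in the form given to it by Morita \cite{morita}; see
\cite[Proposition~3]{baykur} for an exposition. It says that if $S$ is a closed
oriented surface of positive genus, then in a smooth oriented bundle over $S$
with closed fibers of genus at least $2$, the normal bundle of any section has
Euler number at most $|\chi(S)|$ in absolute value.\footnote{The reason is as
follows. Give the fibers hyperbolic metrics. Following geodesic rays identifies
the unit vertical circle at a point of the section with the circle at infinity
of the universal cover of the fiber. The latter circle depends only on the
fundamental group of the pointed fiber, which is locally constant along $S$.
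So the normal circle bundle is flat, with holonomy in
$\mathrm{Homeo}_+(S^1)$, and Wood's theorem bounds the Euler number of every
such circle bundle by $|\chi(S)|$.} Now a smooth map $\sigma\colon S\to M$ is a
section of the pull-back of $f$ by $f\circ\sigma$, with normal bundle
$\sigma^*V$. Likewise, $f\circ\sigma$ is a section of $S\times B\to S$, with
normal bundle $\sigma^*f^*TB$. Thus, for every smooth, and hence every
continuous, map $\sigma\colon S\to M$,
\begin{equation}\label{mw}
|\langle v,\sigma_*[S]\rangle|\le|\chi(S)|,\qquad
|\langle h,\sigma_*[S]\rangle|\le|\chi(S)| .
\end{equation}
The bound for $h$ is also known as Kneser's inequality.

The second fact concerns a holomorphic $1$--form $\gamma$ on $M$. The integral
of the closed form $i\gamma\wedge\bar\gamma$ over a compact complex curve is
non-negative, and is zero only if $\gamma$ restricts to zero on the curve. If
this happens for one fiber of $f$, it happens for all of them, since they are
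homologous. In that case $\gamma$ is a holomorphic section of $f^*T^*B$, and so
is constant on each fiber. Therefore
\begin{equation}\label{pos}
h\cdot[i\gamma\wedge\bar\gamma]>0
\quad\text{unless $\gamma$ is the pull-back of a holomorphic $1$--form on $B$.}
\end{equation}

The standard surfaces with two Kodaira fibrations and non-zero signature are
due to Kodaira \cite{kodaira} and Atiyah \cite{atiyah}.

\begin{xpl}
Take a curve $B_1$ of genus $2k-1\ge3$ with a fixed-point-free holomorphic
involution $\iota$, and let $q\colon B_2\to B_1$ be the unbranched covering
determined by $\pi_1(B_1)\to H_1(B_1,\ZZ_2)$. The graphs of $q$ and
$\iota\circ q$ are disjoint, and their union is the branch locus of a double
cover $M$ of $B_2\times B_1$. Both projections $M\to B_j$ are Kodaira
fibrations, $B_2$ has genus $2^{4k-1}(k-1)+1$, and $\tau(M)=2^{4k}(k-1)$.
\end{xpl}

Only two features of this example will matter.

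\begin{defn}
Two Kodaira fibrations $f_1\colon M\to B_1$ and $f_2\colon M\to B_2$ of the same
complex surface form an \emph{unbalanced pair} if $\tau(M)\neq0$ and the genera
$g_1$ and $g_2$ of $B_1$ and $B_2$ are different.
\end{defn}

The \emph{Kodaira double-fibrations} of \cite{lebrun} are the pairs for which
$\tau(M)\ne0$, the map $f_1\times f_2$ has degree $r>0$, and $g_2-1$ does not
divide $r(g_1-1)$. The last condition forces $g_1\neq g_2$, so all of these
pairs are unbalanced. The two results below therefore contain Theorems 1 and 2
of \cite{lebrun}. We use a subscript $j$ for the objects $F,V,v,h$ attached to
$f_j$, and let
\[
\omega_j=\varepsilon\psi-f_j^*\varphi_j,\qquad j=1,2,
\]
be the corresponding symplectic forms on $\Mbar$.

\begin{thm}\label{forms}
If $(f_1,f_2)$ is an unbalanced pair on $M$ and $\Phi\colon M\to M$ is a
diffeomorphism, then no two of $\omega_1$, $-\omega_1$, $\Phi^*\omega_2$,
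$-\Phi^*\omega_2$ can be joined by a path of symplectic forms.
\end{thm}

The signature condition cannot be omitted: for the two projections of a product
$B_1\times B_2$, the forms $\omega_1$ and $-\omega_2$ are deformation
equivalent. We will deduce Theorem~\ref{forms} from a statement about Chern
classes.

\begin{thm}\label{classes}
If $(f_1,f_2)$ is an unbalanced pair on $M$ and $\Phi\colon M\to M$ is a
homotopy equivalence, then
\[
\Phi^*c_1(\Mbar,\omega_2)\neq\pm\,c_1(\Mbar,\omega_1)
\quad\text{in } H^2(M,\RR).
\]
\end{thm}

The proof borrows the opening move of the Castelnuovo--de Franchis argument,
in the topological form due to Catanese \cite{catanese}: a vanishing cup product
of real classes of degree one forces a vanishing wedge product of holomorphic
$1$--forms. Results of this kind can be pushed much further, so as to replace a
smooth fibration of a complex surface by a holomorphic one; see Kotschick
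\cite{kotschick}. We will not need to construct any holomorphic map. That the
Milnor--Wood inequality can stand in for Seiberg--Witten theory was pointed out,
for a different problem about surface bundles, by Baykur \cite{baykur}.

\begin{proof}
Let $\Psi$ be a homotopy inverse of $\Phi$. The statement is unchanged if we
exchange $f_1$ with $f_2$ and $\Phi$ with $\Psi$, so we may assume that
$g_2>g_1$. Let $S$ be a fiber of $f_2$, and put $N=|\chi(S)|$ and
$x=\Phi^*F_2$. As $\Phi$ has degree $\pm1$, equations \eqref{numbers} and
\eqref{chern} give
\[
|\Phi^*c_1(\Mbar,\omega_2)\cdot x|=|(h_2-v_2)\cdot F_2|=N .
\]
On the other hand, $\pm x$ is Poincar\'e dual to $\Psi_*[S]$, so
$|h_1\cdot x|\le N$ and $|v_1\cdot x|\le N$ by \eqref{mw}. \emph{It is thus
enough to show that $h_1\cdot x$ and $v_1\cdot x$ are non-zero and have the same
sign}, for then
\[
|c_1(\Mbar,\omega_1)\cdot x|=|h_1\cdot x-v_1\cdot x|<N .
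\]
We do this by finding a multiple $y$ of $x$ with $h_1\cdot y>0$ and
$v_1\cdot y>0$.

The map $p=f_2\circ\Phi$ is surjective on fundamental groups, so $p^*$ is
injective on $H^1(B_2)$. Since $g_2>g_1$, some $c\in H^1(B_2)$ satisfies
$p^*c\notin f_1^*H^1(B_1)$. Since $g_2\ge2$, we can then choose
$a,b\in H^1(B_2)$ such that $c\smile a=c\smile b=0$ and $a\smile b$ is dual to a
point. By Hodge theory, $p^*a$, $p^*b$, $p^*c$ are represented by
$\alpha+\bar\alpha$, $\beta+\bar\beta$, $\gamma+\bar\gamma$, where
$\alpha,\beta,\gamma$ are holomorphic $1$--forms on $M$. Put
$y=[i\gamma\wedge\bar\gamma]$.

The form $(\gamma+\bar\gamma)\wedge(\alpha+\bar\alpha)$ is exact. Wedging it
with $\bar\gamma\wedge\bar\alpha$ and integrating over $M$ shows that
$\gamma\wedge\alpha=0$, and in the same way $\gamma\wedge\beta=0$. So on the
dense open set where $\gamma\ne0$, both $\alpha$ and $\beta$ are pointwise
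multiples of $\gamma$, and the representative
$(\alpha+\bar\alpha)\wedge(\beta+\bar\beta)$ of $x$ is a pointwise multiple of
$i\gamma\wedge\bar\gamma$. Hence $x$ and $y$ are real $(1,1)$--classes with
\[
x^2=x\cdot y=y^2=0 .
\]
By the Hodge index theorem \cite[Chapter IV]{bpv}, the intersection form on
real $(1,1)$--classes is non-degenerate with exactly one positive direction, so
it cannot vanish on a plane. As $x\ne0$, it follows that $y$ is a multiple of
$x$.

By our choice of $c$, the form $\gamma$ is not pulled back from $B_1$, so
$h_1\cdot y>0$ by \eqref{pos}. To treat $v_1$, consider the holomorphic bundle
map $df_2\colon V_1\to f_2^*TB_2$. It is not identically zero, or else $f_1$ and
$f_2$ would have the same fibers, and $g_1$ would equal $g_2$. If $R\geq 0$ is
its divisor of zeros, then $v_1=h_2+[R]$, and
\[
v_1\cdot y=h_2\cdot y+\int_R i\gamma\wedge\bar\gamma
\]
is a sum of two non-negative terms. Suppose both were zero. By \eqref{pos},
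$\gamma$ would be the pull-back of a non-zero holomorphic $1$--form on $B_2$.
It would also restrict to zero on each irreducible component of $R$, so each
such component would be a fiber of $f_2$. But then $v_1$ would be a multiple of
$F_2$, and $3\tau(M)=v_1^2=0$, contrary to hypothesis. Hence $v_1\cdot y>0$.
\end{proof}

To obtain Theorem~\ref{forms}, note that the four forms in question have first
Chern classes $\pm c_1(\Mbar,\omega_1)$ and $\pm\Phi^*c_1(\Mbar,\omega_2)$.
These classes are non-zero by \eqref{numbers} and \eqref{chern}, and so are
pairwise distinct by Theorem~\ref{classes}, whereas $c_1$ is constant along any
path of symplectic forms.

\end{document}
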